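\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{theorem*}{Theorem}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\RM}{RM}

\title[Primitive groups of finite $SU$-rank]{Primitive permutation groups of finite $SU$-rank without pseudo-finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,X)$ be a definably primitive permutation group of finite $SU$-rank and let $r=SU(X)$. We show that $SU(G)\le 10r^4$ unless $G$ has an infinite simple definable section without involutions. If all definable sections without involutions are soluble-by-finite, then $SU(G)\le 5r^3+40r^2$. This replaces pseudo-finiteness, in a theorem of Karhum\"aki and Ramsey, by the conclusion of the odd order theorem. No classification of simple groups is used.
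\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A faithful definable action of a group $G$ on a set $X$ is \emph{definably primitive} if equality and the universal relation are the only definable $G$-invariant equivalence relations on $X$. A transitive group can have arbitrarily large rank even when $X$ is a plane, but primitivity is expected to rule this out. In finite Morley rank it does: Borovik and Cherlin \cite{BC} bounded $\RM(G)$ by a function of $\RM(X)$, using the O'Nan--Scott theorem of Macpherson and Pillay \cite{MP} and the classification of the simple groups of even type \cite{ABC}. The conjectured optimal bound is $r(r+2)$, where $r$ is the rank of $X$ (see \cite{BB}). The related conjecture on generic transitivity is known for algebraic groups \cite{FM,KR2} and for groups of affine type \cite{BB}.

For finite $SU$-rank, Karhum\"aki and Ramsey \cite{KR} answered a question from \cite{EJMR,Mac} by bounding $SU(G)$ when $(G,X)$ is \emph{pseudo-finite}. Their bound is $r^3+2r$ in the affine case and $8r^2+2r$ otherwise. Pseudo-finiteness is essential to their method, which rests on the classification of finite simple groups (CFSG) and on \cite{LMT}. Karhum\"aki and Wagner \cite{KW} avoid CFSG for pseudo-finite groups of rank at most $3$. Outside the pseudo-finite setting there is no classification of the simple groups of finite $SU$-rank to appeal to.

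We show that none is needed, and that it is enough to have involutions. Our main theorem is as follows; sections are taken in a saturated model.

\begin{theorem*}[Theorem \ref{th:main}]
Let $(G,X)$ be a definably primitive permutation group of finite $SU$-rank, and put $r=SU(X)$.
\begin{enumerate}
\item If every definable section of $G$ without involutions is soluble-by-finite, then $SU(G)\le 5r^3+40r^2$.
\item In all cases, either $SU(G)\le 10r^4$, or $G$ has an infinite simple definable section without involutions.
\end{enumerate}
\end{theorem*}

Pseudo-finite groups satisfy the hypothesis of (1) by the Feit--Thompson theorem. We prove (1) under a weaker hypothesis, which every group of finite Morley rank also satisfies. Thus one argument gives the existence of both earlier bounds.

\begin{theorem*}[Corollary \ref{cor:classical}]
The bound $5r^3+40r^2$ holds for definably primitive pseudo-finite groups of finite $SU$-rank, without CFSG, and for definably primitive groups of finite Morley rank, without the even type classification.
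\end{theorem*}

The gain over \cite{KR} lies in the hypothesis. For pseudo-finite groups our bound is cubic, as is the larger of their two bounds, but their estimates are numerically better. We do not reach $r(r+2)$, and we do not exclude the second alternative in (2).

The proof is an induction on $n=SU(X)$, in two steps. First, if $SU(G)$ is large then $G$ has orbits of full rank on long tuples of points, and some involution fixes many independent points. A count in the style of Brauer and Fowler \cite{BF} then yields a nontrivial element whose fixed set has rank at least $n/3$.

The second step needs no involutions. From any nontrivial element with infinitely many fixed points we obtain, using canonical bases, a family of subsets of $X$ which behave roughly like the $e$-dimensional subspaces of projective $n$-space. In that example, the stabiliser of a subspace acts on the subspace itself, and the stabiliser of $e$ independent points acts on the $(n-e)$-dimensional set of subspaces through them. We find substitutes for these two actions and apply induction to each.

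Section \ref{sec:prelim} collects the background and some general lemmas. Section \ref{sec:prim} studies a form of primitivity which passes to subgroups of finite index. The two steps above are carried out in Section \ref{sec:bounds}, and Section \ref{sec:cases} treats the two classical settings.

\section{Preliminaries}\label{sec:prelim}

We work in a large saturated model of a supersimple theory, with imaginaries. Definable means definable with parameters. Unless we say otherwise, groups, subgroups, actions and subnormal series are definable, and all groups, sets and finite tuples have finite $SU$-rank, which we call \emph{rank}. A \emph{section} of $G$ is a quotient $H/N$ with $N\unlhd H\le G$, and the \emph{corank} of $H$ is $SU(G/H)=SU(G)-SU(H)$. We write $H\lesssim K$ if $H\cap K$ has finite index in $H$.

An element of a $B$-definable set is \emph{generic} over $B$ if its rank over $B$ is that of the set. For a sequence $(y_a)_{a\ge1}$ we put $y_{\le a}=(y_1,\dots,y_a)$ and $y_{<a}=y_{\le a-1}$. We use the Lascar equality freely, often in the form
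\[
SU(a/B)-SU(a/Bb)=SU(b/B)-SU(b/Ba).
\]

\subsection{Supersimple groups}

\begin{fact}\label{fact}
Let $G$ be a group of finite rank.
\begin{enumerate}
\item (\cite{BPW}, \cite{Wag}.) The canonical base of $\stp(a/B)$ is interalgebraic with an imaginary $c\in\acl(B)$ such that $SU(a/c)=SU(a/B)$, and it is unchanged by non-forking extension. We write $\Cb(a/B)$ for $\acl(c)$.
\item (\cite[Lemma 4.2.6, Theorem 4.2.4]{Wag}.) If $H\le G$ and the subgroups $H_b$ are uniformly definable, then the finite indices $|H:H\cap H_b|$ are bounded. So $\{b:H\lesssim H_b\}$ is definable. In particular the group $\widetilde Z(G)$ of elements with finitely many conjugates is definable, and so is the group $\widetilde N_G(H)$ of those $g$ for which $H^g$ is commensurable with $H$. By Schlichting's theorem, $\widetilde N_G(H)$ normalises a subgroup commensurable with $H$.
\item (Indecomposability, \cite[Theorem 5.4.5]{Wag}.) For any family of definable sets $X_i\subseteq G$ there is a subgroup $N$, contained in a finite product of sets $X_i^{\pm1}$, such that every $X_i/N$ is finite. If the family is invariant under a group of definable automorphisms, then $N$ can be chosen invariant. Consequently, non-abelian definably simple groups are simple.
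\item (\cite{Mil}; see also \cite{KW}.) There is a largest soluble normal subgroup $\Rad(G)$, and it is definable.
\end{enumerate}
\end{fact}

If $N$ is subnormal in $G$ then $\Rad(N)\le\Rad(G)$. Hence, if $\Rad(G)$ is finite, all soluble-by-finite subnormal subgroups of $G$ are finite. It follows that finiteness of the radical passes to subgroups of finite index and to quotients by finite normal subgroups.

\subsection{Solid subgroups}
Connected components of finite index need not exist in supersimple groups. The next notion serves instead.

\begin{defn}
A group is \emph{solid} if it has no proper normal subgroup with finite or abelian quotient.
\end{defn}

Quotients of solid groups are solid, and proper subgroups of solid groups have smaller rank. Part (2) of the following lemma adapts a classical argument of Wielandt on perfect subnormal subgroups of finite groups.

\begin{lem}\label{lem:solid}
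Let $H$ be a $B$-definable group.
\begin{enumerate}
\item $H$ has a largest solid subgroup $H^\infty$, and $H/H^\infty$ is soluble-by-finite.
\item $H$ has only finitely many solid subnormal subgroups. So each of them is $\acl(B)$-definable and has normaliser of finite index.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Call a subgroup \emph{accessible} if it is joined to $H$ by a subnormal series with finite or abelian factors. Every solid subgroup lies in every accessible one. Let $P$ be accessible of least rank.

Suppose that $P$ has an infinite chain $P_1>P_2>\cdots$ of normal subgroups of finite index, and let $P_*$ be their type-definable intersection. Apply indecomposability to the classes $g^P$ with $g\in P_*$. This gives $N\unlhd P$ with $N\le P_*$ and $P_*/N\le\widetilde Z(P/N)$. By compactness $P_a/N\le\widetilde Z(P/N)$ for some $a$. Then $P_a/N$ has boundedly finite conjugacy classes, so its derived subgroup is finite \cite{Neu}. Hence $N$ is accessible and of infinite index in $P$, a contradiction.

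So $P$ has a least subgroup of finite index. This subgroup is accessible, and it is solid by the choice of $P$. It is the required $H^\infty$, since an extension of soluble-by-finite groups is soluble-by-finite.

(2) There is a subnormal series $1=H_0\unlhd\dots\unlhd H_l=H$ whose factors are finite, abelian or definably simple. Indeed, if $H^\infty\ne1$, take a proper normal subgroup $N$ of $H^\infty$ of maximal rank. The proper normal subgroups of $H^\infty/N$ are finite, hence central, so its quotient by its centre is definably simple. Now apply induction to $N$.

Let $H_a/H_{a-1}$ be a non-abelian definably simple factor. If $P$ is subnormal, the image of $P\cap H_a$ in this factor is trivial or everything; in the latter case we say that $P$ \emph{covers} the factor. If subnormal subgroups $P$ and $R$ cover it, then so does $P\cap R$. To see this, induct on the total length of subnormal series $P\unlhd P_1\unlhd\cdots$ and $R\unlhd R_1\unlhd\cdots$ ending in $H$; the case where $P$ or $R$ equals $H$ is trivial. By induction $P\cap R_1$ and $P_1\cap R$ cover the factor. Their commutators lie in $P\cap R$, and the factor is non-abelian, so $P\cap R$ covers it.

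Now let $P$ and $R$ be solid and subnormal, and suppose that they cover the same factors. If $P\cap R\ne P$, then $P\cap R$ lies in a proper normal subgroup $N$ of $P$. The series induced on $P/N$ has only finite or abelian factors, contradicting solidity. So $P\le R$, and $P=R$ by symmetry.
\end{proof}

\subsection{Wide actions}
A set may have several generic types, so we use a weak form of generic multiple transitivity.

\begin{defn}
A transitive $B$-definable action of $K$ on an infinite set $Y$ is \emph{$s$-wide} if there is a $B$-indiscernible sequence $(y_a)_{a\ge1}$ in $Y$ such that the orbit $Ky_{\le s}$ has rank $s\cdot SU(Y)$.
\end{defn}

This does not depend on $B$, because a $B$-indiscernible sequence is $B$-conjugate to one which is indiscernible over any given larger set. An $s$-wide action has $SU(K)\ge s\cdot SU(Y)$.

\begin{lem}\label{lem:wide}
\begin{enumerate}
\item Suppose that $K$ acts $B$-definably, that $(y_a)$ is $B$-indiscernible, and that $SU(z/B)\le n$ for all $z\in Ky_1$, where $n\ge1$. If $SU(Ky_{\le s})\ge sn-c$ with $0\le c<s$, then $Ky_1$ has rank $n$ and $K$ is $(s-c)$-wide on it.
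\item Let $K$ be $s$-wide on $Y$. A subgroup of corank at most $c<s$ is $(s-c)$-wide on some orbit of rank $SU(Y)$. If $s\ge2$, a point stabiliser is $(s-1)$-wide on some orbit of rank $SU(Y)$.
\item Let $K$ be $s$-wide on $Y$ and let $y\in Y$. Suppose $K_y\lesssim M\le K_1\le K$, where $K_1$ has finite index and $M$ has infinite index. Then $K_1$ is $s$-wide on $K_1/M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ranks $SU(K_{y_{<a}}y_a)$ are at most $n$ and are non-increasing by indiscernibility. The first $s$ of them sum to $SU(Ky_{\le s})$, so the first $s-c$ equal $n$. A generic element of $Ky_1$ therefore is independent over $B$ from the canonical parameter of $Ky_1$, and it determines that parameter. So the orbit is $\acl(B)$-definable and contains every $y_a$.

(2) Apply (1) to a witnessing sequence which is indiscernible over parameters for the subgroup. For $K_{y_1}$, apply it to $(y_a)_{a\ge2}$.

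(3) Lift a witnessing sequence to the finite cover $K/(K_y\cap M)$ of $Y$, and extract a sequence indiscernible over a model over which everything is defined. This sequence is again a witness. Its image in $K/K_1$ is constant, so a translate of it lies in $K_1/(K_y\cap M)$. The image of that translate in $K_1/M$ is a witness, since an equivariant map of transitive sets sends subsets of full rank to subsets of full rank.
\end{proof}

\subsection{Acting by automorphisms}\label{sec:aut}
We use the standard device, due to Hrushovski, of adjoining a principal homogeneous space. Let $G$ act transitively on $X$, and name parameters defining the action. Add a new sort $\Omega$ carrying a regular right action of $G$ and no other structure. After naming a point of $\Omega$ this sort is a copy of $G$, so supersimplicity and all ranks are preserved.

Let $G^+$ be the group of permutations of $\Omega$ commuting with $G$. Let $X^+$ be the quotient of $\Omega\times X$ by $(\omega g,x)\sim(\omega,gx)$. Then $(G^+,X^+)$ is $\emptyset$-definable and is definably isomorphic to $(G,X)$. Each element of $G^+$, extended by the identity on the old sorts, is an automorphism of the new structure.

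Thus, when studying a given transitive action $(G,X)$, \emph{we may and do assume that $G$ acts $\emptyset$-definably on every sort, by automorphisms of the ambient structure, and on itself by conjugation}. All points of $X$ then have the same type, so they are all generic over $\emptyset$. For finite tuples $a$ and $B$ of imaginaries, let $G_B$ be the stabiliser of $B$ and put $o(a/B)=SU(G_Ba)$. Then
\begin{equation}\label{eq:o}
o(a/B)\le SU(a/B),\qquad o(ab/B)=o(a/B)+o(b/Ba).
\end{equation}
In particular $a\in\acl(B)$ implies $G_B\lesssim G_a$. The stabiliser of the canonical parameter of a subgroup is its normaliser.

\section{Strong primitivity}\label{sec:prim}

\subsection{Strongly primitive quotients}

\begin{defn}
A transitive action of $G$ on an infinite set $X$ is \emph{strongly primitive} if, for $x\in X$,
\begin{enumerate}
\item[(P1)] every subgroup $M$ with $G_x\lesssim M$ has rank $SU(G_x)$ or $SU(G)$, and
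\item[(P2)] every subgroup $Q\lesssim G_x$ whose normaliser has finite index is finite.
\end{enumerate}
It is \emph{reduced} if in addition $\widetilde Z(G)=1$.
\end{defn}

\begin{lem}\label{lem:basic}
Let $(G,X)$ be strongly primitive, with $n=SU(X)$.
\begin{enumerate}
\item If $H\le G$ and the set $Y(H)=\{y:H\lesssim G_y\}$ has rank $n$, then $H$ is finite.
\item If $P\le G$ is infinite and its normaliser has finite index, then all orbits of $P$ have rank $n$.
\item If $G_x$ is infinite, then $\widetilde Z(G)$ is finite.
\item If the action is reduced, then $SU(\Fix(g))<n$ for all $g\ne1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may take $H$ of maximal rank such that $Y=Y(H)$ has rank $n$. Work over parameters for $H$. Choose independent generic points $y,y'\in Y$, and choose $g$ generic in the coset $\{g:gy'=y\}$. Then $SU(g,y)=SU(G)+n$. So $g$ is generic in $G$, and $Y\cap gY$ has rank $n$.

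Let $D$ be a finite intersection of stabilisers of points of $Y\cap gY$, of least rank. Then $Y\cap gY\subseteq Y(D)$, so $SU(D)\le SU(H)$. Both $H$ and $gHg^{-1}$ are almost contained in $D$, so they are commensurable. Hence $\widetilde N_G(H)$ has finite index, and $H$ is finite by Schlichting's theorem and (P2).

(2) The group $PN_{G_x}(P)$ almost contains $G_x$ and has rank $SU(G_x)+SU(Px)$. We have $SU(Px)>0$ by (P2), so $SU(Px)=n$ by (P1).

(3) If $z\in\widetilde Z(G)$, then $G_x\lesssim C_{G_x}(z)\le G_{zx}$. Now use (2) and (1).

(4) Let $(y_a)$ be a Morley sequence over $g$ of fixed points of $g$, each of rank $n$ over $g$. For large $a$ we have $G_{y_{<a}}\lesssim G_{y_a}$, so $G_{y_{<a}}$ is finite by (1). Thus $g$ is both algebraic over $y_{<a}$ and independent from it, whence $g\in\acl(\emptyset)$. By \S\ref{sec:aut} the element $g$ has finitely many conjugates, so $g=1$.
\end{proof}

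By (3), a strongly primitive action with infinite point stabilisers becomes reduced, with no change in ranks, when we divide $G$ and $X$ by $\widetilde Z(G)$.

\begin{lem}\label{lem:quot}
Let $K$ act transitively on an infinite set $Y$, and let $y\in Y$. There are subgroups $Q\le M\le K_1$, with $K_1$ of finite index in $K$, $Q\unlhd K_1$ and $K_y\lesssim M$, such that $(K_1/Q,K_1/M)$ is strongly primitive. If $(K,Y)$ is $s$-wide, then so is this action, and if $s\ge2$ it can be chosen reduced.
\end{lem}

We call such an action a \emph{strongly primitive} (or \emph{reduced}) \emph{quotient} of $(K,Y)$.

\begin{proof}
Choose $M_0$ of maximal rank among the subgroups of infinite index almost containing $K_y$. Choose $Q\lesssim M_0$ of maximal rank such that $K_1=N_K(Q)$ has finite index, and put $M=(M_0\cap K_1)Q$. Then $M$ is commensurable with $M_0$, and (P1) and (P2) hold by maximality. The remaining statements follow from Lemma \ref{lem:wide}(3) and the preceding remark.
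\end{proof}

It suffices to bound strongly primitive actions.

\begin{lem}\label{lem:reduction}
Let $(G,X)$ be definably primitive, with $r=SU(X)\ge1$. Let $\beta$ be non-decreasing, and suppose that $SU(H)\le\mu\beta(\mu)$ whenever a section $H$ of $G$ acts strongly primitively on a set of rank $\mu$. Then $SU(G)\le r\beta(r)$.
\end{lem}

\begin{proof}
Take a strongly primitive quotient $(G_1/Q,G_1/M)$ with $G_x\lesssim M$, and let $\mu=SU(G_1/M)$. Intersecting all three subgroups with the core of $G_1$, we may assume $G_1\unlhd G$. Nontrivial normal subgroups of $G$ are transitive. So $G=G_xG_1$, and the finitely many conjugates of $Q$ are all $G_x$-conjugates. Their intersection is trivial, since $SU(Qx)\le r-\mu$.

Choose $G_x$-conjugates $(Q_a,M_a)$ of $(Q,M)$, for $1\le a\le l$, such that $\bigcap_aQ_a$ is finite and $l$ is least. The group $R_a=G_1\cap\bigcap_{b<a}Q_b$ has infinite normal image in $G_1/Q_a$, so its orbits on $G_1/M_a$ have rank $\mu$ by Lemma \ref{lem:basic}(2). As $R_a\le M_b$ for $b<a$, the subgroup $\bigcap_aM_a$ has corank $l\mu$. It almost contains $G_x$, so $l\mu\le r$. Hence $SU(G)\le l\mu\beta(\mu)\le r\beta(r)$.
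\end{proof}

\subsection{Independent points}
For a strongly primitive action $(G,X)$ we use the notation
\begin{equation}\label{eq:t}
n=SU(X),\qquad \nu=\lceil SU(G)/n\rceil,\qquad t=\nu-n+1.
\end{equation}
We prove a supersimple form of \cite[Proposition 2.3]{BC}. It will be important that it applies to all independent tuples, whatever their type.

\begin{lem}\label{lem:leaf}
Let $(G,X)$ be strongly primitive, and let $x$ and the points of a finite set $S\subseteq X$ be independent. Suppose that for each $u\in S$ there is a point $u'$, independent from $Sx$, such that
\[
o(x/S)=o(x/Su')=o(x/(S\setminus\{u\})u').
\]
Then $o(x/S)\in\{0,n\}$.
\end{lem}

\begin{proof}
For a finite set $T$, let $b_T$ be the canonical parameter of $G_Tx$, and put $c_T=\Cb(x/Tb_T)\subseteq\acl(Tx)$. The realisations of $\tp(x/Tb_T)$ are exactly the points of $G_Tx$, so this type has rank $o(x/T)$. If $T\subseteq T'$, then $b_T$ is definable over $T'b_{T'}$. If moreover $o(x/T)=o(x/T')$, it follows that $c_T=c_{T'}$.

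So for each $u\in S$, independence gives
\[
c_S\subseteq\acl(Sx)\cap\acl((S\setminus\{u\})u'x)=\acl((S\setminus\{u\})x).
\]
Intersecting over all $u$, we get $c_S=\acl(c)$ for some $c\in\acl(x)$. Put $d=o(x/S)$. Then $SU(x/c)=d$ and $SU(c)=n-d$. As $o(c)+o(x/c)=n$, \eqref{eq:o} forces $o(c)=n-d$. So $G_c$ has corank $n-d$ and almost contains $G_x$. Apply (P1).
\end{proof}

\begin{prop}\label{prop:generic}
Let $(G,X)$ be strongly primitive.
\begin{enumerate}
\item Every tuple of $k\le t$ independent points has an orbit of rank $kn$.
\item If $(y_a)$ is an indiscernible sequence in $X$ whose first $\nu+n$ terms are independent, then $G_{y_{<\nu+n}}$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Otherwise $o(x/S)<n$ for some independent $x$ and $S$ with $|S|\le t-1$. Suppose $o(x/S)>0$. For each $u\in S$, take a point $u'$ independent from $Sx$ and of the same type as $u$ over $(S\setminus\{u\})x$. By Lemma \ref{lem:leaf}, one of these points satisfies $o(x/Su')<o(x/S)$.

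After at most $n-1$ such steps we reach a set $T$ with $|T|\le t+n-2=\nu-1$, such that $x$ is generic over $T$ and $G_T\lesssim G_x$. By Lemma \ref{lem:basic}(1), $G_T$ is finite. So $SU(G)\le(\nu-1)n$, which is absurd.

(2) The numbers $o_a=o(y_{a+1}/y_{\le a})$, for $a\ge0$, are non-increasing with sum at most $\nu n$. So $o_\nu<n$. For $\nu\le a\le\nu+n-2$, apply Lemma \ref{lem:leaf} with $S=y_{\le a}$, $u'=y_{a+1}$ and $x=y_{a+2}$. It shows that $o_a=0$ or $o_{a+1}<o_a$. Hence $o_{\nu+n-1}=0$, and Lemma \ref{lem:basic}(1) applies.
\end{proof}

In particular, let $x_1,\dots,x_{h+1}$ be independent points with $h<t$. Taking a Morley sequence in $\stp(x_{h+1}/x_{\le h})$ and using Lemma \ref{lem:wide}(1), we see that
\begin{equation}\label{eq:stab}
G_{x_{\le h}}\text{ is $(t-h)$-wide on the orbit of $x_{h+1}$, which has rank $n$.}
\end{equation}

\subsection{Affine groups}
The next proof uses the familiar arguments of Clifford and Schur, in the form which underlies Zilber's field theorem.

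\begin{prop}\label{prop:affine}
Let $(G,X)$ be reduced, with $n=SU(X)$ and $SU(G)>n^2+2n$. Then $\Rad(G)=1$ or $\Rad(G_x)$ is finite.
\end{prop}

\begin{proof}
Suppose not, and put $H=G_x$. If $R$ is a nontrivial soluble normal subgroup of a group, the last nontrivial term $A$ of its abstract derived series is generated by a definable set. So $Z(C_R(A))$ is a definable abelian normal subgroup containing $A$. Thus $G$ has an abelian normal subgroup $V\ne1$. Iterating the construction in $\Rad(H)$, we also find an infinite $F\unlhd H$ with finite derived subgroup.

As $\widetilde Z(G)=1$, the group $V$ is infinite, so $SU(Vx)=n$. The group $V_x$ fixes $Vx$ pointwise and is therefore trivial. So $V$, which we write additively, has rank $n$ and is isomorphic to $Vx$ as an $H$-set. By Lemma \ref{lem:basic}(4) and (P1):
\begin{enumerate}[(a)]
\item $C_V(h)$ has infinite index in $V$ for all $1\ne h\in H$;
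\item every infinite $H$-invariant subgroup of $V$ has finite index.
\end{enumerate}

Take an infinite subgroup of $V$ of least rank among those invariant under a finite index subgroup of $F$. By indecomposability and (b), it has $H$-conjugates $V_1,\dots,V_l$ whose sum has finite index. Take $l$ least. Then each $V_i$ has finite intersection with the sum of the others, so $\sum_iSU(V_i)=n$.

Let $F_0$ be a finite index subgroup of $F$ preserving every $V_i$, and let $F_i=\{b\in F_0:V_i\lesssim C_V(b)\}$. By (a), $\bigcap_{i\ge1}F_i=1$. The groups $F_1,\dots,F_l$ are conjugate up to commensurability, so each has infinite index in $F_0$.

An element $\varphi$ of the abstract group ring $\mathbb Z[F_0]$ commutes with a finite index subgroup of $F_0$. So its kernel on $V_i$ is finite or of finite index, and $\varphi(V_i)$ is accordingly of finite index in $V_i$ or finite. Hence the quotient of $\mathbb Z[F_0]$ by the ideal $\{\varphi:\varphi(V_i)\text{ is finite}\}$ has no zero divisors, and $F_0/F_i$ embeds in its group of units.

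The group $F_0/F_i$ is infinite with finite conjugacy classes, so its abstract maximal abelian subgroups are infinite. These lie in commutative domains and so have unbounded exponent. By saturation, some $b_i\in F_0$ has infinite order modulo $F_i$. After taking powers, the $b_i$ commute. Since $\mathbb Q^l$ is not a finite union of proper subspaces, some $b\in\langle b_1,\dots,b_l\rangle$ has infinite order modulo every $F_i$. For each $q\ge1$, the endomorphism $b^q-1$ of $V$ then has image of finite index, and hence finite kernel.

Choose $w_i\in V_i$ with infinite $\langle b\rangle$-orbit. An element of $F_0$ fixing $w_i$ commutes with a power of $b$, so it fixes infinitely many elements of $V_i$ and lies in $F_i$. Thus $(w_1,\dots,w_l)$ has trivial stabiliser in $F_0$, and $SU(F)\le n$. It follows that $C=C_H(b)$ has corank at most $n$ in $H$.

Finally, let $v_1,\dots,v_n$ be independent generic elements of $V$ over all the parameters so far. Let $C_a$ be the stabiliser of $v_{\le a}$ in $C$, and put $W_a=C_V(C_a)$. Then $W_{a+1}$ contains $W_a$ and all the elements $b^qv_{a+1}$. Differences of these elements are generic over $v_{\le a}$, so they are distinct modulo $W_a$ if $SU(W_a)<n$. Hence $SU(W_n)=n$, and $C_n=1$ by (a). So $SU(C)\le n^2$ and $SU(G)\le n^2+2n$, a contradiction.
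\end{proof}

\begin{cor}\label{cor:semisimple}
Suppose that $K$ is $s$-wide on a set of rank at most $n$, where $s\ge n+3$. Then some section of $K$ with trivial radical has a reduced $(s-n)$-wide action. In particular, $K$ is not soluble-by-finite.
\end{cor}

\begin{proof}
We induct on $n$. By Lemma \ref{lem:quot} we may assume that the action is reduced, on a set of rank $\mu\le n$. We are done if $\Rad(K)=1$. Otherwise a point stabiliser $K_y$ has finite radical, by Proposition \ref{prop:affine}.

The group $K_y$ is $(s-1)$-wide on an orbit of rank $\mu$. Take a reduced quotient $(H/Q,H/M)$ of that action. If $SU(H/M)<\mu$, use induction. If $SU(H/M)=\mu$, then $Q\lesssim K_z$ for all $z$ in an $H$-orbit of rank $\mu$, so $Q$ is finite by Lemma \ref{lem:basic}(1). Then $\Rad(H/Q)$ is finite, and it is trivial because $\widetilde Z(H/Q)=1$.
\end{proof}

\section{Finding bounds}\label{sec:bounds}

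In \S\S\ref{sec:inv}--\ref{sec:step}, $(G,X)$ is a reduced action, and $n$, $\nu$ and $t$ are as in \eqref{eq:t}. We assume $G_x\ne1$ and put
\[
f=\max\{SU(\Fix(g)):1\ne g\in G\}.
\]
So $0\le f<n$ by Lemma \ref{lem:basic}(4).

\subsection{Involutions}\label{sec:inv}

\begin{lem}\label{lem:BF}
Suppose that an involution fixes $h$ independent points, where $1\le h\le t$. Then $SU(G)\ge(h+q)(n-f)$ for every integer $q\ge0$ with $qn<h(n-f)$.
\end{lem}

\begin{proof}
Let the involution $i_0$ fix the independent points $x_1,\dots,x_h$. The orbit of $x_{\le h}$ under $C_G(i_0)$ lies in $\Fix(i_0)^h$. So Proposition \ref{prop:generic}(1) gives $SU(C_G(i_0))\le hf+SU(G)-hn$. Hence the set of all involutions of $G$ has rank $D\ge h(n-f)$.

Put $\bar x=x_{\le q}$. Let $i$ be an involution of rank $D$ over $\bar x$, and put $\bar y=i\bar x$ and $d=SU(i/\bar x\bar y)$. Then $d\ge D-qn>0$. Let $i'$ be an independent copy of $i$ over $\bar x\bar y$. Both involutions interchange $\bar x$ and $\bar y$, so $g=ii'$ is a nontrivial element fixing both tuples. Therefore
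\begin{align*}
D+d=SU(i,i'/\bar x)&=SU(g/\bar x)+SU(\bar y/g,\bar x)+SU(i/g,\bar x,\bar y)\\
&\le(SU(G)-qn)+qf+d.
\end{align*}
So $SU(G)\ge D+q(n-f)$.
\end{proof}

\subsection{Solid subgroups with large fixed sets}
In characteristic zero, a reductive group which acts faithfully on a smooth irreducible variety and fixes a subvariety of codimension $m$ acts faithfully on an $m$-dimensional normal space. Lemma \ref{lem:normal} is our substitute for this fact. We say that a subgroup \emph{fixes} a strong type if it fixes each of its realisations.

\begin{lem}\label{lem:E}
Let $B\subseteq C$ and $z$ be finite tuples, and let $(z_a)$ be a Morley sequence in $p=\stp(z/C)$. Then $G_B$ has a largest solid subgroup $E$ fixing $p$. It is $\acl(C)$-definable, and $E=(G_{Bz_{\le a}})^\infty$ for all large $a$.
\end{lem}

\begin{proof}
The solid groups $(G_{Bz_{\le a}})^\infty$ form a descending chain, so they equal a fixed group $E$ from some $a$ on. By indiscernibility, $(G_{Bz_{a+1}\dots z_{2a}})^\infty$ has the same rank as $E$. It contains $E$, and so equals $E$. Thus $E$ is definable over each of two tuples which are independent over $C$, and hence over $\acl(C)$. As $E$ fixes $z_1$, it fixes $p$. It clearly contains every solid subgroup of $G_B$ fixing $p$.
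\end{proof}

\begin{lem}\label{lem:normal}
Let $B\subseteq C$ and $z$ be finite tuples with
\[
SU(C/B)\le n\quad\text{and}\quad SU(z/B)-SU(z/C)\le m.
\]
Suppose that a solid group $P\le G_C$ fixes $\stp(z/C)$ but not $\stp(z/B)$. Then there are subgroups $M\le L\le G_C$ such that
\[
P\le L,\qquad P\not\le M,\qquad SU(L/M)\le m,\qquad SU(G_C/L)\le(n-1)SU(z/C).
\]
\end{lem}

\begin{proof}
Take $(z_a)$ and $E$ as in Lemma \ref{lem:E}, so that $P\le E$. Let $R$ be a solid subnormal subgroup of $E$ of least rank containing $P$, and let $\rho$ be its canonical parameter. By Lemma \ref{lem:solid}(2), $\rho$ is algebraic over $C$, and also over $B\cup\{z_a:a\ge1\}$.

For $a\ge0$ we have
\[
SU(C/Bz_{\le a})-SU(C/Bz_{\le a+1})=SU(z_{a+1}/Bz_{\le a})-SU(z/C).
\]
These numbers are non-increasing with sum at most $n$, so they vanish for $a\ge n$. So $C$ is independent from the whole sequence over $Bz_{\le n}$, and hence $\rho\in\acl(Bz_{\le n})$. Let $a\le n$ be least with $\rho\in\acl(Bz_{\le a})$. If $a=0$, then $R$ fixes $\stp(z/B)$, because it fixes $z_1$. This is excluded, so $a\ge1$.

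Put $K=G_{Bz_{<a}}$, which contains $E$. Then
\[
SU(K/N_K(R))\le SU(\rho/Bz_{<a})=SU(z_a/Bz_{<a})-SU(z_a/Bz_{<a}\rho)\le m.
\]
Let $N$ be the intersection of the $K$-conjugates of $N_K(R)$, and suppose that $P\le N$. Then $(R\cap N)^\infty$ is normal in $R$ and contains $P$, so it equals $R$. Thus $R\unlhd N\unlhd K$. By Lemma \ref{lem:solid}(2) we get $\rho\in\acl(Bz_{<a})$, contrary to the choice of $a$.

So some $K$-conjugate $M_0$ of $N_K(R)$ does not contain $P$. Take $M=M_0\cap G_C$ and $L=K\cap G_C=G_{Cz_{<a}}$.
\end{proof}

\subsection{The inductive step}\label{sec:step}
Let $\beta$ be a non-decreasing function from the positive integers to themselves. We say that $G$ is \emph{$\beta$-bounded below $n$} if $SU(H)\le\mu\beta(\mu)$ whenever a section $H$ of $G$ acts strongly primitively on a set of rank $\mu<n$. By Lemma \ref{lem:quot}, this implies:
\begin{equation}\label{eq:width}
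\text{if a section of $G$ is $s$-wide on a set of rank at most $e<n$, then $s\le\beta(e)$.}
\end{equation}

\begin{prop}\label{prop:step}
Suppose that $G$ is $\beta$-bounded below $n$ and that $f>0$. Then $n=e+m$ for some integers $e\ge f$ and $m\ge1$ such that
\[
\nu\le\beta(e)+\beta(m)+3mn.
\]
\end{prop}

\begin{proof}
We may assume $t\ge1$, since otherwise $\nu<n$.

\smallskip\noindent\emph{Step 1: a family of subspaces.}
Choose $g\ne1$ with $SU(\Fix(g))=f$, and a Morley sequence $(y_a)$ over $g$ of generic points of $\Fix(g)$. Put $e_a=SU(y_{a+1}/y_{\le a})$. Then $n=e_0\ge e_1\ge\dots\ge f$, and $e_a=f$ for large $a$ because $\sum_a(e_a-f)\le SU(g)$.

Let $k$ be least with $e_k<n$, so that $y_1,\dots,y_k$ are independent. Let $j\ge k$ be least with $e_j=e_{j+1}$, and put $e=e_j$ and $m=n-e$. Since $n>e_k>\dots>e_j=e$, we have $j-k\le m-1$. If $k\ge\nu+n$, then $g\in\acl(y_{<k})$ by Proposition \ref{prop:generic}(2), and so $e_{k-1}=f$, which is false. Hence
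\begin{equation}\label{eq:k}
k\le\nu+n-1=t+2n-2.
\end{equation}

Extend $(y_a)$ to an indiscernible sequence indexed by $\mathbb Z$. For a $j$-element set $S\subseteq\mathbb Z$, put $c(S)=\Cb(y_a/y_S)$ with $a>\max S$; this does not depend on $a$. If $|S\cup S'|=j+1$, then $c(S)=c(S')$, because $e_j=e_{j+1}$. Any two $j$-element sets are joined by such exchanges, so there is a single imaginary $\ell$ with $c(S)=\acl(\ell)$ for all $S$.

Taking $S$ among the negative integers shows that $(y_a)_{a\ge1}$ is $\ell$-indiscernible and that $SU(y_a/\ell)=e$. Taking $S=\{1,\dots,j\}$ shows that $\ell\in\acl(y_{\le j})$ and $SU(y_{j+1}/\ell y_{\le j})=e$. So $SU(y_{a+1}/\ell y_{\le a})=e$ for $0\le a\le j$, and therefore
\begin{equation}\label{eq:drop}
SU(\ell/y_{\le a})-SU(\ell/y_{\le a+1})=e_a-e\le m\qquad(0\le a<j).
\end{equation}
Summing, we obtain
\begin{equation}\label{eq:ell}
SU(\ell/y_{\le k})\le\tbinom m2,\qquad SU(\ell)\le km+\tbinom m2.
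\end{equation}

\smallskip\noindent\emph{Step 2: the action on a subspace.}
Put $k'=\min(k,t)$. By Proposition \ref{prop:generic}(1), \eqref{eq:o} and \eqref{eq:ell},
\[
o(y_{\le k'}/\ell)\ge k'n-SU(\ell)\ge k'e-(k-k')m-\tbinom m2.
\]
All points of $G_\ell y_1$ have rank $e$ over $\ell$. So Lemma \ref{lem:wide}(1) and \eqref{eq:width} give
\[
k'\le\beta(e)+(k-k')m+\tbinom m2.
\]
If $k>t$, then \eqref{eq:k} yields
\[
\nu=t+n-1\le\beta(e)+(2n-2)m+\tbinom m2+n-1\le\beta(e)+3mn,
\]
and we are done. So assume $k\le t$. Then
\begin{equation}\label{eq:first}
k\le\beta(e)+\tbinom m2.
\end{equation}
Put $s=t-k+1-mn$. We shall prove that
\begin{equation}\label{eq:second}
s\le\beta(m)+n+1+\tfrac12(n-1)(m-1).
\end{equation}
This suffices. Indeed, $\nu=s+k+mn+n-2$, so \eqref{eq:first} and \eqref{eq:second} give
\[
\nu-\beta(e)-\beta(m)\le2n-1+mn+\tfrac12(m-1)(n+m-1)\le2mn+n\le3mn.
\]
In proving \eqref{eq:second} we may assume $s\ge n+3$.

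\smallskip\noindent\emph{Step 3: the action on the family.}
Put $K=G_{y_{<k}}$. By \eqref{eq:stab}, $K$ is $(t-k+1)$-wide on $Ky_k$, which has rank $n$. Let $E$ be the largest solid subgroup of $K$ fixing $\stp(\ell/y_{<k})$. It is $\acl(y_{<k})$-definable, so $K^*=N_K(E)$ has finite index in $K$.

Since $E\le G_\ell$, we have $SU(Ey_k)\le e<n$. So $EK^*_{y_k}$ has infinite index in $K^*$. By Lemma \ref{lem:wide}(3), $K^*$ is $(t-k+1)$-wide on its coset space, on which $E$ acts trivially.

The group $A=K^*\cap G_{y_{\le j}}$ has corank at most $(j-k+1)n\le mn$ in $K^*$. So $A/(A\cap E)$ is $s$-wide on a set of rank at most $n$. By Corollary \ref{cor:semisimple} there are subgroups
\[
A\cap E\le Q\unlhd A_1\le A
\]
such that $\bar A=A_1/Q$ has trivial radical and has a reduced $(s-n)$-wide action on a set $U$. Put $\mu=SU(U)$. If $\mu\le m$, then \eqref{eq:second} follows from \eqref{eq:width}. So assume $\mu>m$. A bar will denote the image in $\bar A$.

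As $\bar A$ is not soluble-by-finite, $A_1^\infty\not\le Q$. Let $P$ be a solid subnormal subgroup of $A_1$ of least rank with $P\not\le Q$. The only realisation of $\stp(\ell/y_{\le j})$ is $\ell$, and $P$ fixes it because $P$ is solid and $P\lesssim G_\ell$. On the other hand $P\not\le E$, so $P$ does not fix $\stp(\ell/y_{<k})$. Hence there is $a$ with $k-1\le a<j$ such that $P$ fixes $\stp(\ell/y_{\le a+1})$ but not $\stp(\ell/y_{\le a})$.

By \eqref{eq:drop}, Lemma \ref{lem:normal} applies with $z=\ell$, $B=y_{\le a}$ and $C=y_{\le a+1}$. Intersect the two resulting subgroups with $N_{A_1}(P)$, which has finite index in $A_1$. Using \eqref{eq:ell}, we obtain $M\le L\le N_{A_1}(P)$ with
\[
P\le L,\qquad P\not\le M,\qquad SU(L/M)\le m,\qquad SU(A_1/L)\le(n-1)\tbinom m2.
\]

\smallskip\noindent\emph{Step 4: comparing the two actions of $P$.}
The set $PM/M$ is infinite, as $P$ is solid. Let $(L_1/N,L_1/M_1)$ be a strongly primitive quotient of $(PM,PM/M)$, with $M\lesssim M_1$, and put $m_1=SU(L_1/M_1)\le m$. Then $P\le L_1$. Also $P\not\le N$, since otherwise $M_1$ would have finite index in $PM$. By hypothesis $SU(L_1/N)\le m_1\beta(m_1)$, while $SU(L/L_1)\le m-m_1$. So
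\begin{equation}\label{eq:N}
SU(A_1)-SU(N)\le m\beta(m)+(n-1)\tbinom m2.
\end{equation}

We claim that $SU(\bar N)\le\mu$. The group $(P\cap N)^\infty$ is subnormal in $A_1$ and has smaller rank than $P$, so it lies in $Q$. Thus $\overline{P\cap N}$ is a soluble-by-finite subnormal subgroup of $\bar A$, and is finite. It contains all commutators of elements of $\bar P$ with elements of $\bar N$, because $P$ and $N$ are normal in $L_1$. So each element of $\bar P$ centralises a finite index subgroup of $\bar N$.

Fix $u\in U$. It follows that $\bar N_u\lesssim\bar A_{u'}$ for all $u'\in\bar Pu$. The group $\bar P$ is infinite and its normaliser has finite index, so $\bar Pu$ has rank $\mu$ by Lemma \ref{lem:basic}(2). By Lemma \ref{lem:basic}(1), $\bar N_u$ is finite, which proves the claim.

The claim and \eqref{eq:N} give
\[
(s-n)\mu\le SU(\bar A)\le\mu+m\beta(m)+(n-1)\tbinom m2.
\]
Dividing by $\mu>m$, we obtain \eqref{eq:second}.
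\end{proof}

\subsection{Conclusion}
Consider the following condition on a group. It is inherited by sections.
\begin{enumerate}
\item[$(*)$] Every section which has a $2$-wide action and contains no involution is soluble-by-finite.
\end{enumerate}

\begin{prop}\label{prop:cubic}
Let $(G,X)$ be strongly primitive, with $n=SU(X)$. If $G$ satisfies $(*)$, then $SU(G)\le5n^3+40n^2$.
\end{prop}

\begin{proof}
Put $\beta(n)=5n^2+40n$, and take a counterexample with $n$ least. Then $G$ is $\beta$-bounded below $n$, and $\nu>\beta(n)\ge20n+24$. We may assume that the action is reduced.

Put $h=t-n-3=\nu-2n-2$. By \eqref{eq:stab}, the stabiliser of $h$ independent points is $(n+3)$-wide on a set of rank $n$. By Corollary \ref{cor:semisimple} and $(*)$, it contains an involution.

Suppose $f<n/3$. Then Lemma \ref{lem:BF} applies with $q=\lfloor2h/3\rfloor\ge(2h-2)/3$, and gives
\[
\nu n\ge SU(G)>\frac{5h-2}3\cdot\frac{2n}3.
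\]
So $9\nu>10h-4=10\nu-20n-24$, which is false.

Hence $f\ge n/3$, and Proposition \ref{prop:step} gives $n=e+m$ with $n\le3e$ and
\[
\nu\le\beta(e)+\beta(m)+9em<\beta(e)+\beta(m)+10em=\beta(n).
\]
This is a contradiction.
\end{proof}

\begin{prop}\label{prop:quartic}
Let $(G,X)$ be strongly primitive, with $n=SU(X)$. If every infinite simple section of $G$ contains an involution, then $SU(G)\le10n^4$.
\end{prop}

\begin{proof}
Put $\beta(n)=10n^3$, and take a counterexample with $n$ least. Again $G$ is $\beta$-bounded below $n$, we have $\nu>\beta(n)$, and we may assume that the action is reduced. If $n=e+m$, then $\beta(n)-\beta(e)-\beta(m)=30emn$. So $f=0$ by Proposition \ref{prop:step}.

Put $h=\lfloor(\nu+3)/2\rfloor$ and $s=t-h$. Then $2h-1>\nu$ and $s\ge5n^3-n\ge n+3$. Let $H$ be the stabiliser of $h$ independent points. By Lemma \ref{lem:BF} with $q=h-1$, the group $H$ has no involutions. By \eqref{eq:stab}, it is $s$-wide on an orbit $Hy$ of rank $n$. Take a reduced quotient $(H_1/Q,H_1/M)$ with $H_y\lesssim M$. Put $\mu=SU(H_1/M)$ and $d=SU(My)=n-\mu$.

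Suppose $d>0$, and work over parameters for $M$ and $y$. Let $(z_a)$ be a Morley sequence of generic points of $My$, and put $\bar z=z_{<s}$. As $SU(M)\ge sn-\mu>(s-1)d$, the stabiliser $M_{\bar z}$ is infinite. Let $g$ be generic in it over $\bar z$. Since $f=0$, we have $\bar z\in\acl(g)$, so
\[
SU(M)\ge SU(g)=SU(g,\bar z)=(s-1)d+SU(M_{\bar z}).
\]
Thus $M$ is $(s-1)$-wide on $My$, while $H_1$ is $s$-wide on $H_1/M$. One of these two sets has rank at most $n/2$. So \eqref{eq:width} gives $s-1\le10n^3/8$, contradicting $s\ge5n^3-n$.

Hence $d=0$. Then $Q\lesssim G_{y'}$ for all $y'\in H_1y$, so $Q$ is finite by Lemma \ref{lem:basic}(1). The absence of involutions passes to quotients by finite normal subgroups, so $H_1/Q$ has none. Its rank is at least $sn>n^2+2n$. By Proposition \ref{prop:affine}, either $H_1/Q$ or its point stabiliser is an infinite group $J$ with finite radical.

In particular $J^\infty\ne1$. Let $P$ be a nontrivial solid subnormal subgroup of $J$ of least rank. A proper normal subgroup $N$ of $P$ has $N^\infty=1$. So $N$ is soluble-by-finite, hence finite, hence central in $P$. Thus $P/Z(P)$ is infinite, non-abelian and definably simple, and it has no involutions. By Fact \ref{fact}(3), this contradicts the hypothesis.
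\end{proof}

\begin{thm}\label{th:main}
Let $(G,X)$ be a definably primitive permutation group of finite $SU$-rank, and put $r=SU(X)$.
\begin{enumerate}
\item If every definable section of $G$ without involutions is soluble-by-finite, or more generally if $G$ satisfies $(*)$, then $SU(G)\le5r^3+40r^2$.
\item In all cases, either $SU(G)\le10r^4$, or $G$ has an infinite simple definable section without involutions.
\end{enumerate}
\end{thm}

\begin{proof}
If $r=0$ then $G$ is finite. Otherwise combine Lemma \ref{lem:reduction} with Propositions \ref{prop:cubic} and \ref{prop:quartic}.
\end{proof}

There is also a consequence for actions which need not be primitive. Recall that an action on $Y$ is \emph{generically $s$-transitive} if some orbit on $Y^s$ has a complement of smaller rank than $Y^s$.

\begin{cor}
If a group of finite $SU$-rank satisfying $(*)$ acts generically $s$-transitively on a set of rank $r\ge1$, then $s\le5r^2+40r$.
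\end{cor}

\begin{proof}
Lemma \ref{lem:wide}(1), applied to a Morley sequence of generic points, shows that the group is $s$-wide on an orbit of rank $r$. Now use Lemma \ref{lem:quot} and Proposition \ref{prop:cubic}.
\end{proof}

\section{The pseudo-finite and finite Morley rank cases}\label{sec:cases}

\begin{cor}\label{cor:classical}
Let $(G,X)$ be a definably primitive permutation group.
\begin{enumerate}
\item If $(G,X)$ is pseudo-finite of finite $SU$-rank and $r=SU(X)$, then $SU(G)\le5r^3+40r^2$.
\item If $(G,X)$ has finite Morley rank and $r=\RM(X)$, then $\RM(G)\le5r^3+40r^2$.
\end{enumerate}
\end{cor}

\begin{proof}
In each case we verify $(*)$.

(1) Finite groups without involutions are soluble \cite{FT}. So each nontrivial quotient of such a group has a nontrivial element which commutes with all its conjugates. For given defining formulas this is a first-order statement. It therefore holds for every section $H$ of $G$ without involutions. Since $H/\Rad(H)$ has no such element, $H=\Rad(H)$.

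(2) We may assume that $X$ is infinite, identify it with $G/G_x$, and work in the structure induced on $G$. There Morley rank and $SU$-rank agree, by a theorem of Lascar (see \cite{Poi}). Suppose that a section $H$ has a $2$-wide action. Then $H^\circ$ is $2$-wide on an orbit $Y$, and $Y^2$ has Morley degree $1$. So $H^\circ$ has exactly one orbit of full rank on $Y^2$, and this orbit is symmetric. Hence some element interchanges two distinct points, and $H$ has a section of order $2$. In groups of finite Morley rank, torsion lifts from definable quotients (see \cite{BN}), so $H$ contains an involution.
\end{proof}

It is open, even in finite Morley rank, whether there is an infinite simple group without involutions. The proof of (2) shows that $(*)$ can sometimes be verified without settling this. It relies on the uniqueness of the generic orbit, which we do not have in simple theories. Two questions therefore remain.

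\begin{quest}
\begin{enumerate}[(a)]
\item Does every group of finite $SU$-rank satisfy $(*)$?
\item Can the bound in Theorem \ref{th:main}(1) be lowered to $r(r+2)$, which is attained by ${\rm PGL}_{r+1}$ acting on projective space?
\end{enumerate}
\end{quest}

\end{document}
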